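\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof:}\hspace{1mm}}
      {\hfill$\Box$\medskip}
\newenvironment{proofof}[1]
      {\medskip\noindent{\bf Proof of #1:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\newcommand{\odr}{\mathring{r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Cubic graphs have bounded online degree Ramsey number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that there is an absolute constant $D$ such that, in the two-color online Ramsey game, Builder can force a monochromatic copy of any connected graph of maximum degree three while drawing a graph of maximum degree at most $D$. For connected graphs, this settles the first open case of a question of Butterfield, Grauman, Kinnersley, Milans, Stocker and West. We also give a positive answer, in every degree, for graphs obtained by subdividing each edge of a graph at least once.
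\end{abstract}

\section{Introduction}

In the online Ramsey game \cite{Beck}, Builder draws edges one at a time on an infinite set of vertices and Painter colors each of them red or blue as soon as it is drawn. Builder wins when a monochromatic copy of a given graph $H$ appears. Grytczuk, Ha\l uszczak and Kierstead \cite{GHK} asked how sparse Builder can keep his graph when $H$ is sparse. If sparseness is measured by degeneracy, the answer is known. Conlon, Fox and Sudakov \cite{CFS} bounded the degeneracy that Builder needs in terms of the degeneracy of $H$, and Chen, Lin and Song \cite{CLS} recently showed that the two are equal.

Maximum degree has proved harder. The {\it online degree Ramsey number} $\odr(H)$ is the least $D$ such that Builder can force a monochromatic copy of $H$ without drawing more than $D$ edges at any vertex. Butterfield, Grauman, Kinnersley, Milans, Stocker and West \cite{BGKMSW} asked whether $\odr(H)$ is bounded by a function of the maximum degree of $H$, and the question is raised again in \cite{Conlon, CFS, CLS}. It is shown in \cite{BGKMSW} that the answer is yes for trees and that $\odr(H) \leq 6$ when $H$ has maximum degree two.

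Further examples come from the offline problem \cite{KMW}, in which the whole graph is drawn before it is colored. Jiang, Milans and West \cite{JMW} treated cycles, and Horn, Milans and R\"odl \cite{HMR} treated closed blowups of trees, and hence all graphs of bounded degree and bounded treewidth. For vertex colorings, Collado and Mubayi \cite{CM} showed that a graph of bounded degree can force some subdivision of any given graph of bounded degree, with no constant bound on the lengths of the paths. The offline question is suspected to have a negative answer in general \cite{survey}. As far as we know, no family of bounded-degree expanders had been shown to have a positive answer in either setting.

Our main result settles the online question for connected graphs of maximum degree three.

\begin{theorem} \label{thm:cubic}
There is an absolute constant $D$ such that $\odr(H) \leq D$ for every connected graph $H$ of maximum degree at most three. The same holds for every graph of maximum degree at most three which does not have $K_4$ as a component.
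\end{theorem}

We deduce this from a statement about graphs of arbitrary bounded degree. Call a graph {\it $h$-layered} if its vertex set can be partitioned into independent sets $V_0, \dots, V_h$ so that each vertex of $V_j$ has at most two neighbors in $V_0 \cup \dots \cup V_{j-1}$.

\begin{theorem} \label{thm:layered}
For all $\Delta$ and $h$, there exists $D$ such that $\odr(H) \leq D$ for every $h$-layered graph $H$ of maximum degree at most $\Delta$.
\end{theorem}

If every edge of a graph is subdivided at least once, the result is $2$-layered, with the original vertices as $V_0$. This gives the following corollary.

\begin{corollary}
For every $\Delta$, there exists $D$ such that $\odr(H) \leq D$ whenever $H$ is obtained from a graph of maximum degree at most $\Delta$ by subdividing each edge at least once.
\end{corollary}

We do not answer the question of \cite{BGKMSW} for general graphs of maximum degree four or more, and our proofs use the fact that there are only two colors.

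In Section \ref{sec:networks}, we show how Builder can glue copies of a partially built graph into a well-connected network. In Section \ref{sec:signals}, we play a red network against a blue one. Either Painter extends one of the partial copies or the colors of many edges are tied together and Builder wins outright. Section \ref{sec:layered} turns this into a proof of Theorem \ref{thm:layered}. In Section \ref{sec:cubic}, we embed cubic graphs in blowups of layered graphs and deduce Theorem \ref{thm:cubic}.

If Builder wishes to draw an edge which is already present, he simply reads off its color. Each procedure below stops within a number of steps that can be bounded in advance, so it can be run on any sufficiently large set of vertices. The size of this set may depend on $H$ in any way, since only the degrees matter. No effort is made to keep the constants small.

\section{Networks of marked pairs} \label{sec:networks}

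Suppose that Builder can force a red copy of a graph $F$ and wants to add a common red neighbor to two of its vertices. He will prepare for this by making many copies of $F$ which overlap in these two vertices. His control is weak: he can name large sets in which the two vertices must lie, but Painter decides which vertices are used. The following game models this situation. It is similar in spirit to the survival game of Kierstead and Konjevod \cite{KK}, but here the number of times that a vertex is used must not depend on the size of the sets.

A {\it marking game} consists of a positive integer $M$, a finite set $K$ of {\it kinds} and disjoint vertex sets $U_\kappa$, $\kappa \in K$. Each kind, and each vertex of that kind, is either {\it left} or {\it right}, and both possibilities occur. In a {\it query}, Builder {\it offers} an $M$-element subset of every $U_\kappa$ and an opponent {\it marks} a pair consisting of an offered left vertex and an offered right vertex. The marked pairs form an auxiliary bipartite graph, to which all paths in this section belong.

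An {\it $(R,a,\ell)$-network} consists of left vertices $x_1, \dots, x_R$, called {\it terminals}, together with
\begin{itemize}
\item disjoint paths $L_1, \dots, L_R$ of length $\ell$, called {\it tails}, where $L_i$ starts at $x_i$;
\item for each pair $i \neq j$, a path $P_{ij}$ from $x_i$ to $x_j$ of length at most $a$, where $P_{ij}$ and $P_{i'j'}$ are disjoint whenever $\{i,j\} \cap \{i',j'\} = \emptyset$.
\end{itemize}

\begin{lemma} \label{lem:network}
For all $k$, $M$ and $R \geq 2$, there exists $a$ such that the following holds for every $\ell$. In a marking game with $k$ kinds and sufficiently large sets $U_\kappa$, Builder can obtain an $(R,a,\ell)$-network while offering each vertex at most three times.
\end{lemma}

We begin by making long paths. A path of positive length is {\it clean} if its internal vertices have been offered at most twice and its ends at most once. A vertex which has never been offered is a clean path of length zero. Builder {\it plays on} $J \subseteq K$ if he chooses the offers for the kinds in $J$, while the other offers are supplied from elsewhere. A query is then an {\it interruption} if the marked pair contains a vertex whose kind is not in $J$.

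\begin{lemma} \label{lem:path}
For every $J \subseteq K$ and every $\ell$, Builder, playing on $J$, can obtain either an interruption or a clean path of length at least $\ell$ whose vertices have kinds in $J$. In each query, the vertices that he offers are ends of disjoint clean paths with kinds in $J$, one end from each path. In particular, he offers no vertex more than twice.
\end{lemma}

\begin{proof}
We use induction on $|J|$ and, for fixed $J$, on $\ell$. If $J$ is empty, the first query is an interruption. If $J$ is not empty and $\ell = 0$, any new vertex with a kind in $J$ will do.

Suppose that the lemma holds for $J$ and $\ell$. Unless he is interrupted, Builder can repeat this strategy on disjoint sets of vertices to obtain as many disjoint clean paths of length at least $\ell$ as he likes. By the pigeonhole principle, he has a large family of such paths, each with an end of the same kind $\kappa \in J$. He now runs the strategy for $J \setminus \{\kappa\}$ and $\ell+1$ on new vertices. In each query, he fills the offer of kind $\kappa$ with ends of $M$ paths in the family that have not been used before.

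If this produces a clean path of length at least $\ell+1$ or a marked pair with a kind outside $J$, we are done. Otherwise, some marked pair joins an end of a path in the family to an end of another clean path. The two paths and the marked pair together form a clean path of length at least $\ell+1$.
\end{proof}

\begin{proofof}{Lemma \ref{lem:network}}
A {\it cluster} is a connected subgraph of the marked graph, called its {\it core}, together with a tail of length $\ell$ starting at a left vertex of the core. A vertex is {\it spare} if it has been offered at most twice. For $I \subseteq K$, an {\it $I$-team of capacity $N$ and size $b$} is a family $(C_\kappa)_{\kappa \in I}$ of clusters, not necessarily distinct, such that the core of $C_\kappa$ has at most $b$ vertices and contains at least $N$ spare vertices of kind $\kappa$. The lemma is the case $r = k+1$ of the following claim.

\begin{claim}
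For all $0 \leq r \leq k+1$ and $N \geq 1$, there exists $b = b(r,N)$, independent of $\ell$, such that Builder, offering each vertex at most three times, can obtain either an $(R,3b,\ell)$-network or an $I$-team of capacity $N$ and size $b$ with $|I| = r$.
\end{claim}

For $r = 0$, take the empty team. Suppose that the claim holds for some $r \leq k$. Choose $Q$ so that every coloring of the pairs of $[Q]$ with $k^2$ colors has a monochromatic set of size $R + \binom{R}{2}$. Let
\[T = k^2 N, \qquad N' = N + TQM, \qquad b(r+1,N) = b(r,N') + T + kN + 2.\]
By repeating the strategy for $r$ and $N'$, Builder obtains either a network or as many disjoint $I$-teams of capacity $N'$ as he likes, all with the same set $I$ of size $r$.

Call a team {\it $t$-enlarged} if it arises from one of these by adding to its cores $t$ spare vertices with kinds outside $I$, and it has since its creation taken part in at most $tQ$ queries. A query will use at most $M$ spare vertices of each kind from a team, so the choice of $N'$ ensures that these never run out for $t \leq T$.

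Fix $t < T$ and list the pairs $i<j$ of $[Q]$ in some order. A {\it system with $e$ links} is made from $Q$ disjoint $t$-enlarged teams by performing, for each of the first $e$ pairs $i<j$, one further query involving teams $i$ and $j$, whose marked pair joins a core of team $i$ to a core of team $j$. Suppose that Builder has a large supply of disjoint systems with $e < \binom{Q}{2}$ links and let $i<j$ be the next pair. He applies Lemma \ref{lem:path} on new vertices with $J = K \setminus I$ and length $\ell + kN + 1$. For each query, he takes an unused system. For $\kappa \in I$, he offers $M$ spare vertices of kind $\kappa$ from the core of $C_\kappa$, taken in team $i$ if $\kappa$ is left and in team $j$ if $\kappa$ is right. There are three possible outcomes.

\begin{itemize}
\item[(a)] He obtains a long clean path with kinds outside $I$. Its first $kN+2$ vertices include $N$ spare vertices of the same kind. Take these $kN+2$ vertices as a core, with a tail starting at whichever of the first two is left. Adding this cluster to an unused team gives the team required for $r+1$.
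\item[(b)] Both vertices of a marked pair have kinds in $I$. Then he has a system with $e+1$ links.
\item[(c)] Exactly one vertex of a marked pair has its kind in $I$. The other vertex is spare, by Lemma \ref{lem:path}, and he adds it to the core containing its partner. The team concerned has taken part in at most $Q$ further queries, so it is now $(t+1)$-enlarged.
\end{itemize}

By induction on $e$, repeating each stage as often as necessary, Builder either finishes by (a), obtains a system with all $\binom{Q}{2}$ links or obtains a $(t+1)$-enlarged team. By induction on $t$, he therefore finishes by (a), obtains a system with all its links or obtains a $T$-enlarged team. In the last case, $N$ of the added vertices have the same kind and lie in the same core, which again gives the team required for $r+1$.

Suppose finally that he has a system with all its links. Color each pair $i<j$ by the kinds $(\kappa,\kappa')$ of the ends of its link and choose $R + \binom{R}{2}$ teams on which this color is constant. The tails of the clusters $C_\kappa$ in the first $R$ of these teams will be $L_1, \dots, L_R$. Assign one of the remaining teams to each pair of terminals. The two terminals can be joined through their own cores and the core of $C_{\kappa'}$ in the assigned team. These paths have length at most $3b(r+1,N)$ and the required disjointness property.

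No vertex was offered unless it was spare, so the claim and the lemma follow.
\end{proofof}

It will be important that the tails can be made long without increasing $a$ and that the number three does not depend on $k$ or $M$.

\section{Passing signals through networks} \label{sec:signals}

We prove Theorem \ref{thm:layered} by induction on $h$, in the form that Builder can win on any sufficiently large finite set of vertices. The case $h = 0$ is trivial. By adding pendant vertices to $V_0$, which raises the maximum degree by at most two, we may restrict attention to layered graphs in which each vertex outside $V_0$ has exactly two neighbors in earlier layers. We call these its {\it parents}.

For this section and the next, fix such a graph $H$ with $h \geq 1$ and maximum degree at most $\Delta$, where $\Delta \geq 2$. Write $H_j = H[V_0 \cup \dots \cup V_j]$. By induction, Builder can force a monochromatic $H_{h-1}$ on any sufficiently large set of vertices while drawing at most $D'$ edges at each vertex, where $D'$ depends only on $\Delta$ and $h$. Put
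\[E = D' + 10(\Delta+2)^2.\]

The next lemma is the heart of the proof. If Painter refuses its first two outcomes, then a pair of networks forces distant edges to have the same color. This is the role played by the signal senders of Burr, Erd\H{o}s and Lov\'asz \cite{BEL}, but here the degrees stay bounded.

\begin{lemma} \label{lem:signal}
Let $\cP$ and $\cQ$ be marking games on disjoint vertex sets $X$ and $Z$, with sufficiently many vertices of each kind. Offering each vertex at most three times and drawing at most $E$ edges at each vertex, all inside $X \cup Z$, Builder can obtain one of the following:
\begin{itemize}
\item[(i)] a pair marked in $\cP$ with a common red neighbor in $Z$;
\item[(ii)] a pair marked in $\cQ$ with a common blue neighbor in $X$;
\item[(iii)] a monochromatic copy of $H$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R \geq \max(2,|V_h|)$ be large enough that Builder can force $H_{h-1}$ on $R$ vertices. By Lemma \ref{lem:network}, for some $a$ he can obtain $(R,a,a)$-networks in both games. Let their terminals be $x_1, \dots, x_R$ and $z_1, \dots, z_R$. He forces a monochromatic copy of $H_{h-1}$ on $x_1, \dots, x_R$. Next, he assigns the vertices of $V_h$ to distinct terminals $z_j$. Let $B$ be the bipartite graph which joins each assigned terminal to the images of its two parents and also contains the path $x_1z_1x_2z_2 \dots x_Rz_R$. Then $B$ is connected and has maximum degree at most $d = \Delta+2$.

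To {\it test} a pair $xx'$ marked in $\cP$ against a pair $zz'$ marked in $\cQ$, Builder draws the four edges between them. We may assume that (i) and (ii) never occur. Then each of $z$ and $z'$ meets at most one red edge of the test, while each of $x$ and $x'$ meets at most one blue edge. Hence each color forms a perfect matching, that is,
\begin{equation} \label{eq:test}
xz \text{ and } x'z' \text{ have the same color, while } xz' \text{ and } x'z \text{ have the other color.}
\end{equation}

Consider two edges $x_iz_j$ and $x_iz_{j'}$ of $B$. The network in $\cQ$ contains a path $q_0q_1 \dots q_{2m}$ from $z_j$ to $z_{j'}$ with $2m \leq a$. Its length is even because both ends are left vertices. Let $p_0p_1 \dots p_{2m}$ be the walk which takes $m$ steps from $x_i$ along its tail and then returns. Builder tests $p_{t-1}p_t$ against $q_{t-1}q_t$ for $1 \leq t \leq 2m$. By (\ref{eq:test}), all the edges $p_tq_t$ have the same color. In particular, so do $x_iz_j$ and $x_iz_{j'}$. He does this for every two edges of $B$ with a common end in $X$ and, exchanging the roles of the networks, for every two edges with a common end in $Z$. Since $B$ is connected, it is monochromatic.

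Let $x_i'$ and $z_j'$ be the neighbors of $x_i$ and $z_j$ on their tails. For each edge $x_iz_j$ of $B$, Builder also tests $x_ix_i'$ against $z_jz_j'$. By (\ref{eq:test}), the edges $x_iz_j'$ form a copy of $B$ in the other color. One of these two copies has the same color as the copy of $H_{h-1}$ and extends it to a monochromatic $H$.

It remains to count edges. A vertex lies on at most one tail, and each tail carries at most $\binom{d}{2}$ walks, each of which visits the vertex at most twice. Each terminal is an end of at most $d^2$ of the paths between terminals that were used, counted with multiplicity. Any two such paths through a given vertex have an end in common, so a vertex lies on at most $2d^2$ of them. Each visit by a walk or path accounts for at most three edges and the final tests account for at most $2d$. The total at any vertex is therefore at most $D' + 3(d^2 + 2d^2) + 2d \leq E$.
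\end{proof}

\section{Layered graphs} \label{sec:layered}

To use Lemma \ref{lem:signal} repeatedly, Builder must be able to build partial copies of $H$ on prescribed sets of vertices. We describe this ability as a subroutine.

A {\it red maker} for a graph $F$ has a finite set $K$ of kinds, disjoint {\it ground sets} $U_\kappa$ for $\kappa \in K$, a non-empty set $K(v) \subseteq K$ for each $v \in V(F)$ and a positive integer $M$. To {\it call} it, Builder hands over pairwise disjoint $M$-element sets $S_{v,\kappa} \subseteq U_\kappa$, for $v \in V(F)$ and $\kappa \in K(v)$. We refer to these as the sets {\it for} $v$. The maker either returns a red copy of $F$ in which each $v$ lies in one of the sets for $v$, or it {\it halts}. A halt ends the procedure that made the call. Nothing else is assumed about how a maker works, and it remains a maker if its ground sets are shrunk. Blue makers are defined in the same way.

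Given a maker $\cM$ for $F$, two vertices $a, b \in V(F)$ and large disjoint sets $S_{v,\kappa} \subseteq U_\kappa$, we obtain a marking game $\cM(a,b)$. Its left kinds are the sets for $a$ and its right kinds are the sets for $b$. A query is answered by calling $\cM$ with the offered sets for $a$ and $b$ and with previously unused subsets of $S_{v,\kappa}$ for every other $v$. The marked pair is the image of $\{a,b\}$ in the copy returned. If $\cM$ halts, we say that the game halts. Note that a vertex in a set for $v$ is only ever handed to $\cM$ as a candidate for $v$, and at most once if $v \notin \{a,b\}$.

The {\it load} of a vertex in a procedure, relative to some makers and marking games, is the number of times that it is handed or offered to them plus the number of edges drawn at it outside them.

\begin{proposition} \label{prop:makers}
For $0 \leq j,l \leq h$, there is a constant $C(j,l)$, depending only on $j$, $l$, $h$ and $\Delta$, with the following property. Suppose that Builder has a red maker $\cA$ for $H_j$ and a blue maker $\cB$ for $H_l$ whose ground sets are pairwise disjoint and sufficiently large. Then he has a procedure, using only vertices of the ground sets, which ends with a monochromatic $H$ or a halt of $\cA$ or $\cB$, and in which every vertex has load at most $C(j,l)$ relative to $\cA$ and $\cB$.
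\end{proposition}

The size required of the ground sets and the number of calls may depend on $H$ and on the kinds and the integers $M$ of the two makers, but the load may not. We first show how a marking game lets Builder add a layer to a blue maker. Let $C_1 = 3^{\Delta}(E+3)$.

\begin{lemma} \label{lem:extend}
Let $l < h$, let $\cB$ be a blue maker for $H_l$ and let $\cP$ be a marking game whose vertices lie outside the ground sets of $\cB$. Then Builder can implement a blue maker $\cB^+$ for $H_{l+1}$, whose kinds and ground sets are those of $\cB$ together with those of $\cP$, such that:
\begin{itemize}
\item[(a)] $\cB^+$ halts only if $\cB$ or $\cP$ halts, a monochromatic $H$ appears or a pair marked in $\cP$ has a common red neighbor in a ground set of $\cB$;
\item[(b)] relative to $\cB$ and $\cP$, a call to $\cB^+$ gives load at most $C_1$ to each vertex handed over and no load to any other vertex.
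\end{itemize}
\end{lemma}

\begin{proof}
Let $V_{l+1} = \{w_1, \dots, w_n\}$. Starting with $\cB_0 = \cB$, we construct blue makers $\cB_m$ for the subgraphs induced by $V(H_l) \cup \{w_1, \dots, w_m\}$. The vertices of $H_l$ keep their sets $K(v)$, and $K(w_m)$ is the set of kinds of $\cP$. The integer $M$ of $\cB_m$ is chosen large enough for what follows.

Suppose that $\cB_m$ is called and let $a, b \in V(H_l)$ be the parents of $w_m$. Builder applies Lemma \ref{lem:signal} to the game $\cP$, restricted to the sets for $w_m$, and the game $\cQ = \cB_{m-1}(a,b)$. In case (ii), the common blue neighbor lies in a set for $w_m$ and extends the blue copy belonging to the marked pair, so $\cB_m$ returns this larger copy. In cases (i) and (iii), or if one of the games halts, $\cB_m$ halts. Since the sets for $a$ and $b$ lie in ground sets of $\cB$, property (a) follows by induction on $m$.

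Let $\lambda_m(v)$ be the largest load that a call to $\cB_m$ can give to a vertex in a set for $v$. Then $\lambda_0(v) = 1$ and
\[\lambda_m(w_m) \leq E+3, \qquad \lambda_m(v) \leq 3\lambda_{m-1}(v) + E \ \text{ for } v \in \{a,b\},\]
while $\lambda_m(v) \leq \lambda_{m-1}(v)$ for all other $v$. Each vertex of $H_l$ is a parent at most $\Delta$ times and no $w_m$ is a parent of another. Hence $\lambda_n(v) \leq C_1$ for all $v$, and we may take $\cB^+ = \cB_n$.
\end{proof}

The idea of the next proof is that, whenever Builder needs to add one vertex to a red copy, he plays the whole of the remaining game with one more blue layer. Painter can stop him only by supplying the red vertex.

\begin{proofof}{Proposition \ref{prop:makers}}
If $j = h$ or $l = h$, a single call suffices. Suppose that $j,l < h$ and that the proposition holds for $(j,l+1)$ and $(j+1,l)$. Let $K_A$ and $K_B$ be the sets of kinds of $\cA$ and $\cB$, and split each ground set of $\cB$ into two halves.

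Let $V_{j+1} = \{v_1, \dots, v_n\}$. Starting with $\cA_0 = \cA$, we construct red makers $\cA_i$ for the subgraphs $F_i$ induced by $V(H_j) \cup \{v_1, \dots, v_i\}$. Their ground sets are those of $\cA$ and the first halves of those of $\cB$. The vertices of $H_j$ keep their sets $K(v)$, and $K(v_i) = K_A \cup K_B$. The maker $\cA_i$ will halt only if $\cA$ or $\cB$ halts or a monochromatic $H$ appears.

Suppose that $\cA_i$ is called with sets $S_{v,\kappa}$. Let $a,b \in V(H_j)$ be the parents of $v_i$ and let $\cP = \cA_{i-1}(a,b)$. For the duration of this call, restrict the ground sets of $\cA$ and $\cB$, when they are used outside $\cP$, to the sets $S_{v_i,\kappa}$. Form $\cB^+$ from $\cB$ and $\cP$ by Lemma \ref{lem:extend}. The ground sets of $\cA$ and $\cB^+$ are now the sets for $v_i$, $a$ and $b$, which are pairwise disjoint. Builder runs the procedure for $(j,l+1)$ with $\cA$ and $\cB^+$. The number of vertices needed for this, including those used to answer the queries of $\cP$, is bounded in terms of $H$ and the parameters of $\cA$, $\cB$ and $\cA_{i-1}$. We take the integer $M$ of $\cA_i$ to be at least this number.

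If the procedure ends because a pair marked in $\cP$ has a common red neighbor in a set for $v_i$, then this neighbor extends a red copy of $F_{i-1}$ to a red copy of $F_i$, and $\cA_i$ returns it. By Lemma \ref{lem:extend}(a) and induction on $i$, the only other possibilities are that $\cA$ or $\cB$ has halted or that a monochromatic $H$ has appeared. In these cases, $\cA_i$ halts.

Let $C_2 = C_1 C(j,l+1)$. By Lemma \ref{lem:extend}(b), each vertex in a set for $v_i$, $a$ or $b$ receives load at most $C_2$ relative to $\cA$, $\cB$ and $\cP$. Let $\mu_i(v) \geq 1$ bound the load, relative to $\cA$ and $\cB$ alone, that a call to $\cA_i$ gives to a vertex in a set for $v$. A query in $\cP$ is a call to $\cA_{i-1}$ in which every vertex keeps its role, so we may take $\mu_0(v) = 1$ and
\[\mu_i(v_i) = C_2, \qquad \mu_i(v) = C_2\,\mu_{i-1}(v) \ \text{ for } v \in \{a,b\},\]
with $\mu_i(v) = \mu_{i-1}(v)$ for all other $v$. As before, $\mu_n(v) \leq C_2^{\Delta}$ for all $v$.

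Finally, Builder runs the procedure for $(j+1,l)$ with the red maker $\cA_n$ and the blue maker $\cB$, the latter restricted to the second halves of its ground sets. This ends with a monochromatic $H$ or a halt of $\cA$ or $\cB$, and every load is at most $C(j,l) = C_2^{\Delta}\, C(j+1,l)$.
\end{proofof}

\begin{proofof}{Theorem \ref{thm:layered}}
The graph $H_0$ has no edges. It therefore has makers of both colors, with one kind and $M = 1$, which return the vertices handed to them, draw no edges and never halt. Apply Proposition \ref{prop:makers} to these makers with $j = l = 0$. Builder obtains a monochromatic $H$ on a finite set of vertices and draws at most $C(0,0)$ edges at each vertex. Since $C(0,0)$ depends only on $\Delta$ and $h$, this completes the induction on $h$.
\end{proofof}

\section{Graphs of maximum degree three} \label{sec:cubic}

A cubic graph is not layered, since it has no vertex of degree at most two. However, identifying two neighbors of a vertex reduces its degree to two. We will show that a suitable set of disjoint identifications makes the whole graph layered with boundedly many layers.

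\begin{lemma} \label{lem:fold}
There is an absolute constant $h$ such that the following holds. If $H$ has maximum degree at most three and no component $K_4$, then there are disjoint pairs of non-adjacent vertices of $H$ whose identification produces an $h$-layered graph.
\end{lemma}

The identifications can be undone by a standard use of the bipartite Ramsey theorem. Let $G(2)$ be the graph obtained from $G$ by replacing each vertex with two non-adjacent vertices and each edge with $K_{2,2}$.

\begin{lemma} \label{lem:blowup}
For every $D$, there exists $D^*$ such that $\odr(G) \leq D$ implies $\odr(G(2)) \leq D^*$.
\end{lemma}

\begin{proof}
Let $t_0 = 2$ and $t_{i+1} = 4^{t_i}t_i$. For $i \leq j$, every two-coloring of $K_{t_{i+1},t_{j+1}}$ contains a monochromatic $K_{t_i,t_j}$, with its parts on the corresponding sides. Indeed, if we fix $2t_i$ vertices on the first side, then $t_j$ vertices on the second side send the same pattern of colors to them, and some color occurs $t_i$ times in this pattern.

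Builder simulates his strategy for $G$, representing a vertex of current degree $p$ by a set of $t_{D-p}$ vertices. When the strategy asks for an edge, he joins the two sets completely, shrinks each to its next size so that all edges between them have the same color and reports this color. A monochromatic $G$ in the simulation gives a monochromatic $G(2)$, and no degree exceeds $Dt_D$.
\end{proof}

A {\it theta} is a graph consisting of two {\it branch vertices} joined by three internally disjoint paths. The union of two distinct cycles with a common edge contains a theta. We will use two consequences of this in a graph of maximum degree three.

\begin{itemize}
\item[(F1)] If two disjoint connected sets are joined by three edges, then their union contains a theta. Indeed, the first edge lies on a cycle with each of the other two.
\item[(F2)] If $X$ is a connected set which contains no theta and whose vertices all have degree three, then at least $|X|/3 + 2$ edges leave $X$. Indeed, the cycles in $X$ are vertex-disjoint, so there are $c \leq |X|/3$ of them. Thus $X$ spans $|X|-1+c$ edges and $|X|+2-2c$ edges leave it.
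\end{itemize}

\begin{proofof}{Lemma \ref{lem:fold}}
In a {\it round}, we delete some vertices whose current degree is at most two. It is enough to show that, after the identifications, the whole graph can be deleted in a bounded number of rounds. Indeed, the vertices deleted in one round can be split into three independent sets, and listing these sets in reverse order gives the layers.

Call a vertex {\it plain} if it is not in an identified pair. A plain vertex can be deleted once any of its neighbors has been, so deletion spreads along paths of plain vertices. A plain vertex adjacent to both members of an identified pair can be deleted at once. Distances below are measured in $H$.

Let $\beta = 3 \cdot 2^{18}$, which exceeds the size of any ball of radius $18$, and let $s = \beta^2$. Choose a maximal family of disjoint thetas, each with at most $s+10$ vertices. Let $S$ consist of their vertices and all vertices of degree less than three. Then every theta with at most $s+10$ vertices meets $S$.

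\medskip\noindent{\it Deleting $S$.} Consider a theta in the family, with branch vertices $v$ and $v'$. We look for two neighbors $a,b \neq v'$ of $v$ which are non-adjacent in $H$. If none of the three paths is a single edge, these exist because $H$ contains no $K_4$. Otherwise, the neighbors of $v$ are $v'$, $y$ and $y'$, and we may use $y$ and $y'$ unless they are adjacent. If they are, we may assume that $y$ is not adjacent to $v'$. We then work instead with the theta with branch vertices $v$ and $y'$ formed by $vy'$, $vyy'$ and the path from $v$ through $v'$ back to $y'$, and we use the pair $y$, $v'$.

Identify the chosen vertices $a$ and $b$. We can delete $v$, then the third path up to and including the other branch vertex, and then the other two paths back as far as the neighbors of $a$ and $b$. Each of $a$ and $b$ has now lost two neighbors, so the identified vertex can be deleted. Any remaining vertices of the original theta follow. All other identifications will be outside $S$, so all of $S$ is deleted in a bounded number of rounds.

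\medskip\noindent{\it Dividing the rest into pieces.} Let $Z$ be a maximal set of vertices which are at distance at least $18$ from $S$ and from each other. For $z \in Z$, let $B_z$ be the ball of radius two around $z$. It has at most ten vertices and contains no theta. Let $W$ be the set of vertices outside all these balls. For each $u \in W$, fix a nearest vertex $\pi(u)$ of $S \cup Z$ and a shortest path from $\pi(u)$ to $u$. This path has length less than $18$ and meets $S$ at most in $\pi(u)$. It meets no ball $B_z$ with $z \neq \pi(u)$, as otherwise $z$ and $\pi(u)$ would be at distance at most four.

\begin{claim}
Every component $X$ of $H[W]$ which avoids $S$ has at least $s$ vertices.
\end{claim}

Suppose that $|X| < s$. Then $X \cup B_z$ contains no theta for any $z$, so, by (F1), at most two edges join $X$ to each ball. By (F2), $X$ is adjacent to $p \geq |X|/6 + 1$ balls. In particular, $p \geq 2$. If $B_z$ is one of them, then $X$ contains a vertex at distance three from $z$ and another at distance at least $15$. Being connected, it contains vertices at each of the distances $3, \dots, 8$ from $z$. These six vertices are different for different $z$, so $|X| \geq 6p > |X|$. This contradiction proves the claim.

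Divide each component of $H[W]$ with at least $s$ vertices into connected {\it pieces} with between $s$ and $3s$ vertices. To do so, root a spanning tree at a leaf, repeatedly cut off a minimal subtree of descendants with at least $s$ vertices and add what is left at the end to an adjacent piece. Each smaller component is a piece by itself.

Call a piece {\it far} if $\pi(u) \in Z$ for all its vertices $u$. A far piece avoids $S$, so it has at least $s$ vertices. Each $z \in Z$ equals $\pi(u)$ for at most $\beta$ vertices $u$. Hence the image under $\pi$ of a far piece has at least $\beta$ elements, while each $z$ lies in the image of at most $\beta$ pieces. By Hall's theorem, we may choose a vertex $u$ in each far piece so that the vertices $\pi(u)$ are distinct.

\medskip\noindent{\it Deleting $W$.} Let $u$ be one of the chosen vertices and let $z = \pi(u)$. Let $x$ be the neighbor of $z$ on the path to $u$ and let $y_1$ and $y_2$ be its other neighbors. If $y_1$ and $y_2$ are not adjacent, identify them and delete $z$. If they are adjacent, let $y_3$ be the third neighbor of $y_1$. Since $B_z$ contains no theta, $y_3$ is different from $x$ and adjacent to neither $x$ nor $y_2$. In this case, identify $y_2$ and $y_3$, delete $y_1$ and then delete $z$. In both cases, the path from $z$ to $u$ consists of plain vertices, so $u$ is deleted in a bounded number of rounds. We make no further identifications.

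A piece which is not far contains a vertex $u$ with $\pi(u) \in S$, and this vertex is also deleted in a bounded number of rounds. Thus every piece has a deleted vertex. All vertices of $W \setminus S$ are plain, so $3s$ more rounds delete all of $W$.

\medskip\noindent{\it Deleting the balls.} A ball with no identified pair has an edge to $W$, by (F2), and so can be deleted. Suppose that $B_z$ contains an identified pair $a,b$ and let $w$ be the common neighbor that was deleted first. Let $Y$ be a component of $B_z \setminus \{a,b,w\}$. At least three edges leave $Y$, by (F2), and at most two of them go to $\{a,b,w\}$, by (F1). So $Y$ has a neighbor in $W$ and can be deleted. After this, the identified vertex is isolated and we delete it too.
\end{proofof}

\begin{proofof}{Theorem \ref{thm:cubic}}
If $H$ has no component $K_4$, let $G$ be the graph given by Lemma \ref{lem:fold}. It is $h$-layered for an absolute constant $h$ and has maximum degree at most six, so $\odr(G)$ is bounded by Theorem \ref{thm:layered}. Since $H$ is a subgraph of $G(2)$, Lemma \ref{lem:blowup} bounds $\odr(H)$. The only connected graph left is $K_4$, which Builder can force by drawing $K_{18}$.
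\end{proofof}

The exclusion of $K_4$ from disconnected graphs comes from the fact that it is not contained in a blowup of any layered graph. We do not know how to force copies of $K_4$ in the same color as a large cubic graph.

The main problem is to decide what happens for maximum degree four and above. The rigid pattern (\ref{eq:test}) has no counterpart for a new vertex with three earlier neighbors, or for three colors, and we would not be surprised if the answer were negative for some fixed degree. It also remains open whether cubic graphs have bounded degree Ramsey number in the offline sense. A negative answer there would, by Theorem \ref{thm:cubic}, show that seeing the colors as they are chosen gives Builder an unbounded advantage.

\end{document}
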